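# A short proof of the classification of second-order PDEs with partner symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheftel and Malykh classified the equations $F(u_{ij})=0$ in four variables that admit partner symmetries, by solving an overdetermined system of determining equations. We give a short, self-contained proof that does not use this system. Necessity follows by writing a $2\times4$ matrix as a sum of two matrices of rank one. The recursion relation is the Jacobi identity for a constant Poisson bracket. The canonical forms come from completing the square in a 2-form.

## 1. The theorem

Everything is real, smooth and local. Consider an equation $F(U)=0$, where $U=(u_{ij})$ is the Hessian of $u(t,x,y,z)$, and $dF\neq0$ on the hypersurface $E=\{F=0\}$. A *symmetry* is a solution $\varphi$ of the linearized equation
$$L\varphi:=\sum_{i\le j}F_{u_{ij}}\varphi_{ij}=0 .$$
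Following [1], $F$ *admits partner symmetries* if, after naming the variables suitably, two conditions hold on solutions of $F=0$.

* **(P1)** There are first-order linear operators $M,N$ with $L\varphi=(M\varphi)_t-(N\varphi)_x$ for all $\varphi$.
* **(P2)** If $L\varphi=0$, then the potential $\psi$ defined by $\psi_t=N\varphi$, $\psi_x=M\varphi$ satisfies $L\psi=0$.

The gauge term $\omega\varphi$ of [1] is absorbed in $M$ and $N$. As in [1], "on solutions" means modulo $F$ and its total derivatives, so solutions may be taken to be formal power series. After a linear change of variables the equation has Cauchy–Kovalevskaya form. Hence every $k$-jet on which $F$ and its total derivatives of order $\le k-2$ vanish extends to a solution, convergent if $F$ is analytic.

We work near a point $U_0\in E$ at which the equation involves $y$ or $z$:

* **(H)** $dF(U_0)$ is not a combination of $du_{tt},du_{tx},du_{xx}$.

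If (H) fails on an open piece of $E$, that piece is an equation in the two variables $t,x$. Equations in fewer than four variables are left aside in [1], and Section 6 shows that the classification is false for these two-variable equations. We do not assume that the symbol is nondegenerate.

The first two rows of $U$ have six $2\times 2$ minors:
$$\begin{aligned}
m_1&=u_{ty}u_{xz}-u_{tz}u_{xy}, & m_2&=u_{tx}u_{ty}-u_{tt}u_{xy}, & m_3&=u_{ty}u_{xx}-u_{tx}u_{xy},\\
m_4&=u_{tx}u_{tz}-u_{tt}u_{xz}, & m_5&=u_{tz}u_{xx}-u_{tx}u_{xz}, & m_6&=u_{tt}u_{xx}-u_{tx}^2 .
\end{aligned}$$
For constants $a_k,b_k$ put
$$G=\sum_{k=1}^6a_km_k+b_1u_{xy}+b_2u_{ty}+b_3u_{xz}+b_4u_{tz}+b_5u_{tt}+2b_6u_{tx}+b_7u_{xx}+b_0. \tag{1}$$
With $J_{ij}=\varphi_i\chi_j-\varphi_j\chi_i$ and any constant $\omega_0$, define a Poisson bracket and two vector fields, all with constant coefficients:
$$\{\varphi,\chi\}=a_1J_{yz}+a_2J_{yt}+a_3J_{yx}+a_4J_{zt}+a_5J_{zx}+a_6J_{tx},$$
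$$A=b_5\partial_t+(b_6+\omega_0)\partial_x+b_2\partial_y+b_4\partial_z,\qquad
B=(b_6-\omega_0)\partial_t+b_7\partial_x+b_1\partial_y+b_3\partial_z .$$

**Theorem.**

**(a)** *If $F$ satisfies (P1) and (H), then near $U_0$ it is a nonvanishing multiple of a polynomial (1). Thus the equation is $G=0$.*

**(b)** *Every equation $G=0$ admits partner symmetries, with the recursion relation*
$$\psi_t=P\varphi:=\{\varphi,u_t\}-B\varphi,\qquad \psi_x=Q\varphi:=\{\varphi,u_x\}+A\varphi. \tag{2}$$

**(c)** *Point and Legendre transformations reduce $G=0$ either to an equation without $z$-derivatives or to one of the following.*

| Equation | Name |
|---|---|
| $m_1=0$ | homogeneous first heavenly |
| $m_1=1$ | first heavenly |
| $m_1+m_6=\pm1$ | mixed heavenly |
| $m_6+u_{xy}+u_{tz}=0$ | second heavenly |
| $m_2+u_{xz}=0$ | asymmetric heavenly |
| $u_{xy}+u_{tz}=0$ | linear |

Formula (1) is equation (5.3) of [1], and (2), written out, is its recursion (5.5). The recursions for the canonical equations are special cases of (2).

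## 2. Previous work and what is new

The classification is due to Sheftel and Malykh [1], and theirs is the only derivation I know. They obtain eight determining equations for $F$ and an auxiliary function $\omega$, each with five undetermined multipliers, and split them in the third derivatives of $u$. The multipliers are chosen so as to restrict $F$ as little as possible, and the solution of the split system is reported without the computation. The canonical forms are stated there with the proof deferred.

Several related results are known.

* If the Euler–Lagrange expression of $F$ vanishes identically, $F$ is a combination of minors [2]. This does not give (a), because (P1) holds only on solutions.
* The divisibility condition (4) below is complete exceptionality in the sense of Lax and Boillat; see [3]. Ferapontov, Kruglikov and Novikov [4] characterize Monge–Ampère equations, among those with nondegenerate symbol, by second fundamental forms. In four or more variables they use Spencer theory and representation theory. A similar criterion for systems is in [5]. Our formula (5) is a condition of this kind.
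* Poisson-bracket forms of heavenly equations are classical; see [6]. Commutator proofs of the recursion for particular equations appear in [7, 8].
* Complex normal forms of nondegenerate integrable Monge–Ampère equations were found in [9] from singular hyperplane sections of the Lagrangian Grassmannian. Related first-order systems were classified in [5] by the Jordan–Kronecker theory of pencils of 2-forms.

None of these results is used below. The main new ingredient is Step 3 of Section 3, where a rank-one decomposition replaces the whole compatibility analysis. The rotation trick behind that decomposition is borrowed from semidefinite optimization [10].

The proof of (a) has no case distinctions and never uses (P2). It therefore shows that the divergence condition alone determines the class. Part (b) is proved for all fourteen coefficients at once. Part (c) is proved over $\mathbb R$, and it needs only one member of the family $m_2+au_{tz}+bu_{xz}+cu_{xx}=0$ listed in [1]. That member is called the modified heavenly equation in [9].

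## 3. Proof of (a)

Let $\mathcal H\cong\mathbb R^7$ be the space of matrices
$$\begin{pmatrix}u_{tt}&u_{tx}&u_{ty}&u_{tz}\\ u_{tx}&u_{xx}&u_{xy}&u_{xz}\end{pmatrix}.$$
For $\xi=(\xi_t,\xi_x,\xi_y,\xi_z)$, write $\xi^2$ for the matrix $(\xi_i\xi_j)$, and also for its first two rows. We call $\xi^2$ a *square*. Substituting $\xi^2$ identifies the linear forms on $\mathcal H$ with the quadratic forms in $\xi$ of degree at most one in $(\xi_y,\xi_z)$.

**Lemma 1.** *The quadratic forms on $\mathcal H$ that vanish on all squares have the basis $m_1,\dots,m_6$.*

*Proof.* The 28 products of two entries of $\xi^2$ give exactly the quartic monomials of degree $0$, $1$ or $2$ in $(\xi_y,\xi_z)$. There are $5+8+9=22$ of these, so the space in question has dimension 6. The minors belong to it, and they are independent because no two share a monomial. ∎

**Lemma 2.** *Let $T\subset\mathcal H$ be a linear hyperplane. If the left $2\times2$ block $S$ of $W\in T$ is positive definite, then $W$ is a sum of two squares lying in $T$.*

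*Proof.* The columns $\xi,\eta$ of $W^{\mathsf T}S^{-1/2}$ satisfy $\xi^2+\eta^2=W$. This remains true when $(\xi,\eta)$ is rotated to $(\xi\cos\theta+\eta\sin\theta,\ \eta\cos\theta-\xi\sin\theta)$. If $T=\ker\ell$, then $\ell(\xi^2)=-\ell(\eta^2)$, so a quarter turn reverses the sign of $\ell(\xi^2)$. At some angle, therefore, $\ell(\xi^2)=\ell(\eta^2)=0$. ∎

### Step 1. Consequences of (P1)

The right side of (P1) contains no $\varphi_{yy},\varphi_{yz},\varphi_{zz}$, so $F_{u_{yy}}=F_{u_{yz}}=F_{u_{zz}}=0$ on $E$. By (H), after possibly interchanging $t$ with $x$ and $y$ with $z$, we have $F_{u_{xz}}(U_0)\ne0$. By adding a quadratic form to $u$ we arrange that $U_0=0$. These changes preserve (P1) and the class (1). Thus, near $0$,
$$F=\lambda F_0,\qquad \lambda\neq0,\qquad F_0=u_{xz}-f(s),\qquad s=(u_{tt},u_{tx},u_{xx},u_{ty},u_{tz},u_{xy}).$$

Applying the formal adjoint of (P1) to the function $1$ gives
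$$\sum_{i\le j}D_iD_jF_{u_{ij}}=0\quad\text{on solutions}. \tag{3}$$
Fix a point of $E$ and consider 4-jets over it whose third derivatives vanish. The fourth derivatives amount to an arbitrary linear functional $\Lambda$ on quartic forms, given by $\Lambda(\xi_i\xi_j\xi_k\xi_l)=u_{ijkl}$. At such a jet,
$$D_kF=0,\qquad D_kD_lF=\Lambda\big(\xi_k\xi_l\,F'(\xi^2)\big),\qquad \sum_{i\le j}D_iD_jF_{u_{ij}}=\Lambda\big(F''(\xi^2,\xi^2)\big).$$
By (3), every functional that annihilates the multiples of $F'(\xi^2)$ annihilates $F''(\xi^2,\xi^2)$. So the first polynomial divides the second. On $E$ we have $F'=\lambda F_0'$ and $F''=\lambda F_0''+2\lambda'F_0'$, and hence
$$F_0'(\xi^2)\ \text{ divides }\ F_0''(\xi^2,\xi^2). \tag{4}$$

### Step 2. The second derivative of $f$

In this step and the next we regard $E$ as a hypersurface in $\mathcal H$ with coordinates $s$. These coordinates identify each tangent space $T=\ker F_0'$ with $\mathbb R^6$. Let $\mu_k(s)$ be the restriction of $m_k$ to $E$.

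In $(\xi_y,\xi_z)$, the first polynomial in (4) has degree exactly one and the second has degree at most two. Their quotient is therefore $\ell(\xi^2)$ for a linear form $\ell$ on $\mathcal H$. By Lemma 1, the quadratic form $F_0''-\ell F_0'$ is a combination of the $m_k$. Restricting to $T$, we see that $f''$ lies in the span of the six forms $m_k|_T$. By the chain rule, so does each
$$\mu_k''=2m_k|_T+\frac{\partial m_k}{\partial u_{xz}}\,f''.$$

At $s=0$ the forms $\mu_k''=2m_k|_T$ are independent. Indeed, a combination of minors that vanishes on $T$ equals $\ell_1F_0'$ for a linear form $\ell_1$. It also vanishes on all squares, so $\ell_1(\xi^2)F_0'(\xi^2)\equiv0$, and $\ell_1=0$.

By continuity, the $\mu_k''$ are a basis of the span of the $m_k|_T$ for all $s$ near $0$. So there are smooth functions $c_k$ with
$$f''=\sum_k c_k(s)\,\mu_k''. \tag{5}$$

### Step 3. The $c_k$ are constant

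Fix $s$ and differentiate (5). The symmetric trilinear form $C=f'''-\sum c_k\mu_k'''$ on $T$ satisfies
$$C(X,Y,Z)=\sum_k dc_k(X)\,\mu_k''(Y,Z). \tag{6}$$
Each $\mu_k''$ is a combination of minors, so $C(X,V,V)=0$ for every square $V\in T$.

Suppose $W=V_1+V_2$ with squares $V_1,V_2\in T$. Every term in the expansion of $C(W,W,W)$ has a repeated argument, so $C(W,W,W)=0$. Since $u_{tt},u_{tx},u_{xx}$ are among the coordinates on $T$, Lemma 2 shows that such $W$ cover a nonempty open subset of $T$. Hence $C=0$.

The $\mu_k''$ are independent, so (6) gives $dc_k=0$. By (5), $f-\sum c_k\mu_k$ is then an affine function $h(s)$. The polynomial
$$G=u_{xz}-\sum_k c_km_k-h(s)$$
has the form (1), vanishes on $E$, and satisfies $G_{u_{xz}}(0)=1$. So $F$ and $G$ are defining functions of the same hypersurface near $0$. ∎

## 4. Proof of (b)

By the definitions,
$$G=\{u_t,u_x\}+Au_t+Bu_x+b_0 .$$
Its linearization is
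$$L\varphi=Q\varphi_t-P\varphi_x=(Q\varphi)_t-(P\varphi)_x ,$$
because the two terms $\{\varphi,u_{tx}\}$ on the right cancel. This is (P1).

Now let $\psi_t=P\varphi$ and $\psi_x=Q\varphi$. The fields $A$ and $B$ commute and are derivations of the bracket, so the Jacobi identity gives
$$L\psi=QP\varphi-PQ\varphi=\big\{\varphi,\ \{u_t,u_x\}+Au_t+Bu_x\big\}=\{\varphi,G\}.$$
This vanishes on solutions, which is (P2). ∎

## 5. Proof of (c)

We use the standard description of Monge–Ampère equations by differential forms. Put $(p,q,v,w)=(u_t,u_x,u_y,u_z)$. Each term of (1) is a multiple of the Jacobian, with respect to $(t,x)$, of two of the six functions $t,x,p,q,v,w$. So $G=0$ says that $\Omega\wedge dy\wedge dz$ vanishes on the graph of $\nabla u$ in $\mathbb R^8$, where
$$\Omega=a_1\,dv\wedge dw+dv\wedge\alpha+dw\wedge\beta+\Omega_0 .$$
Here $\alpha,\beta$ are constant 1-forms and $\Omega_0$ is a constant 2-form, all in $t,x,p,q$. We may rescale $\Omega$. We may also add multiples of $\sigma=dt\wedge dp+dx\wedge dq$, which represents $p_x-q_t=0$.

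The linear symplectic group of $\mathbb R^8$ is generated by linear changes of the independent variables, additions of quadratic forms to $u$, and partial Legendre transformations. Since terms of $\Omega$ containing $dy$ or $dz$ can be dropped, the following moves are available.

1. Apply any linear map of $(t,x,p,q)$ that preserves $\sigma$.
2. Make any linear change of $(v,w)$, by a linear change of $(y,z)$.
3. Add any linear form in $t,x,p,q$ to $v$ or to $w$.

For move 3, note that $u\mapsto u+ty$ adds $t$ to $v$ and $y$ to $p$. Conjugating by move 1 replaces $t$ by any nonzero linear form. The same applies to $w$.

**Case $a_1\ne0$.** Take $a_1=1$ and complete the square:
$$\Omega=(dv-\beta)\wedge(dw+\alpha)+\beta\wedge\alpha+\Omega_0 .$$
By move 3 we may therefore assume $\Omega=dv\wedge dw+\Omega_0$.

Suppose $\Omega_0$ vanishes on every Lagrangian plane of $\sigma$. Then $\Omega_0(X,\cdot)$ is a multiple of $\sigma(X,\cdot)$ for every $X$, so $\Omega_0$ is a multiple of $\sigma$. The equation is $m_1=0$.

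Otherwise, move 1 makes $\Omega_0$ nonzero on the plane $t=x=0$. Then $G$ is $m_1+\Gamma m_6$, with $\Gamma\ne0$, plus an affine function of $u_{tt},u_{tx},u_{xx}$. Adding a quadratic form in $t,x$ to $u$ removes the linear terms. Rescaling $y$ and $u$ gives $m_1+m_6=\varepsilon$ with $\varepsilon\in\{0,\pm1\}$. If $\varepsilon=0$, move 1 turns $dp\wedge dq$ into $dx\wedge dt$, which gives $m_1=1$.

**Case $a_1=0$.** If $\alpha,\beta$ are dependent, move 2 makes $\beta=0$, and no $z$-derivative remains.

If they are independent, rescaling $w$ and applying move 1 brings $(\alpha,\beta)$ to $(-dt,dx)$ or to $(dp,-dt)$, according as their symplectic product is zero or not. Move 3 deletes every term of $\Omega_0$ that contains $\alpha$ or $\beta$.

For the first pair this leaves $\Omega_0=\kappa\,dp\wedge dq$, so the equation is $u_{xy}+u_{tz}+\kappa m_6=0$. Rescaling $u$ makes $\kappa$ equal to $0$ or $1$.

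For the second pair it leaves $\Omega_0=\kappa\,dx\wedge dq$. Subtracting $\kappa\sigma$ turns this into $-\kappa\,dt\wedge dp$, which move 3 deletes. Thus $\Omega=dv\wedge dp-dw\wedge dt$, and the equation is $m_2+u_{xz}=0$. ∎

## 6. Complements

The theorem is now proved. We add that the recursion is unique when the symbol is nondegenerate, and that the formulation of (a) is sharp.

**Proposition.** *Suppose that (P1) and (P2) hold and that $F_{u_{ty}}F_{u_{xz}}-F_{u_{tz}}F_{u_{xy}}\ne0$ at $U_0$. Then the factor $\lambda$ in $F=\lambda G$ is constant on $E$ near $U_0$. If it is normalized to $1$, then on each solution $(N,M)=(P,Q)$ for some constant $\omega_0$.*

*Proof.* Applying the adjoint of (P1) to $y$ and $z$, and using (3), gives
$$D_tF_{u_{tk}}+D_xF_{u_{xk}}=0,\qquad k=y,z.$$
The same holds for $G$. Hence $G_{u_{tk}}D_t\lambda+G_{u_{xk}}D_x\lambda=0$ for $k=y,z$, and so $D_t\lambda=0$ on solutions.

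The matrix $D_tU$ can be any tangent vector to $E$. Indeed, if $F_{u_{xz}}\neq0$, say, the remaining equations $D_xF=D_yF=D_zF=0$ can be solved successively for $u_{xxz},u_{xyz},u_{xzz}$. Thus $\lambda$ is constant on $E$.

With $\lambda=1$ we have $\partial_t\circ(M-Q)=\partial_x\circ(N-P)$. Comparing coefficients gives $N-P=\partial_t\circ\theta$ and $M-Q=\partial_x\circ\theta$ for a function $\theta$. By (P2) and (b), $\theta\varphi$ is a symmetry whenever $\varphi$ is. Taking $\varphi=1,t,x,y,z$ shows that the symbol matrix of $L$ annihilates $\nabla\theta$. That matrix is invertible by hypothesis. So $\theta$ is constant, and it only shifts $\omega_0$. ∎

**The factor in (a) need not be constant in general.** For $F=(1+u_{ty}^2)u_{xy}$, take $M=0$ and $N=-(1+u_{ty}^2)\partial_y$. Then (P1) holds, and (P2) holds because $\psi_x=0$.

**Condition (H) cannot be dropped.** The following is a parabolic equation of Goursat type. Put $\rho=(u_{xx}^2+2u_{tx})^{1/2}>0$ and $k=u_{xx}-\rho$, and let
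$$F=\rho F_0,\qquad F_0=u_{tt}+2u_{tx}u_{xx}+\tfrac23\big(u_{xx}^3-\rho^3\big).$$
Then
$$dF_0=du_{tt}+2k\,du_{tx}+k^2du_{xx},\qquad \rho\,dk=-(du_{tx}+k\,du_{xx}).$$
With $X=\partial_t+k\partial_x$, on solutions we get $\rho Xk=-D_xF_0=0$ and $X\rho=Xu_{xx}=-\rho k_x$. Therefore
$$L\varphi=\rho X^2\varphi=(\rho X\varphi)_t+(k\rho X\varphi)_x .$$
The corresponding potential satisfies $X\psi=0$, so $L\psi=0$. Thus (P1) and (P2) hold. But the equation is not of the form (1), because it does not express $u_{tt}$ rationally in the other derivatives.
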